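\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the splitting lemmas at infinity\\
for nonsmooth functionals on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lu's splitting lemma at infinity for nonsmooth
functionals. The change of variables is a single rescaling
$u+v\mapsto e^{\tau}u+e^{-\tau}v$, where $\tau$ solves a monotone scalar
equation. The hypothesis of asymptotically quadratic growth is not needed,
so the local form of the lemma is a restriction of the global one. The same
construction covers the nondegenerate case.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

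A splitting lemma at infinity writes a functional, far out along the kernel
of its asymptotic Hessian, as a nondegenerate quadratic form plus a function
on that kernel. Bartsch and Li \cite{BaLi} introduced it to compute critical
groups at infinity, and variants appear in \cite{HiLiWa,ChenLi}. These results
concern $C^2$ functionals. Lu \cite[Theorem~1.1]{LuII} proved the lemma for
functionals that have second derivatives only on a dense subspace, by adapting
the Morse--Palais lemma of Duc, Hung and Khai \cite{DHK}. His construction
maximizes the functional over the negative space and then rescales the positive
and negative variables separately. Most of the proof is spent controlling the
maximizer and showing that the resulting map is a homeomorphism.

Here that construction is replaced by one observation. After the usual
reduction, the functional and the model $\|u\|^2-\|v\|^2$ both increase along
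each curve $t\mapsto e^tu+e^{-t}v$, and they take the same set of values on it.
Matching these values gives the homeomorphism. Matching levels along flow lines
is a classical device for $C^2$ functionals; Section~\ref{sec:3} says what is
taken from earlier work.

We use the setting of \cite{LuII}, omitting most of the indices $\infty$.
A map $f$ is \emph{continuously directionally differentiable} if its directional
derivatives $Df(x)(u)$ exist and are continuous in $(x,u)$. It has
\emph{strict derivative zero at $\infty$} if
$\|f(x_1)-f(x_2)\|=o(\|x_1-x_2\|)$ as $\|x_1\|,\|x_2\|\to\infty$.
Let $H$ be a real Hilbert space with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, let $V\subset H$ be open with bounded complement, and let
$\cL:V\to\R$. The following hypotheses are in force throughout.
\begin{enumerate}
\item[(S)] $X$ is a Banach space, dense in $H$, with $\|x\|\le\|x\|_X$.
\item[(F1)] $\cL$ is continuous.
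\item[(F2)] $D\cL(x)(u)=(A(x),u)$ for $x\in V\cap X$, $u\in X$, where
$A:V\cap X\to X$ is continuous and continuously directionally differentiable
for the norm of $X$.
\item[(F3)] There are bounded self-adjoint operators $B(x)$ on $H$, for
$x\in(V\cap X)\cup\{\infty\}$, with $DA(x)=B(x)|_X$ for $x\in V\cap X$.
The operator $B_\infty:=B(\infty)$ maps $X$ into $X$.
\item[(C1)] $0$ is not an accumulation point of the spectrum of $B_\infty$.
\item[(C2)] If $u\in H$ and $B_\infty u\in X$, then $u\in X$.
\item[(D)] $B(x)=P(x)+Q(x)$ with $P(x)$ positive definite and $Q(x)$ compact.
The eigenvectors of $B_\infty$ with negative eigenvalues lie in $X$. For every
sequence $x_k\in V\cap X$ with $\|x_k\|\to\infty$, we have
$P(x_k)\to P(\infty)$ strongly and $Q(x_k)\to Q(\infty)$ in norm, and there is
$C_0>0$ such that $(P(x_k)u,u)\ge C_0\|u\|^2$ on $H$ for all large $k$.
\end{enumerate}

By (C1), $H$ is the orthogonal sum of $H^0=\ker B_\infty$ and of spectral
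subspaces $H^+$, $H^-$ such that, for some $a>0$,
\begin{equation}\label{e:gap}
(B_\infty u,u)\ge2a\|u\|^2\ \text{ on }H^+,\qquad
(B_\infty v,v)\le-2a\|v\|^2\ \text{ on }H^-.
\end{equation}
Put $H^\pm=H^+\oplus H^-$ and $X^\pm=X\cap H^\pm$, and let $\Pi$ be the
orthogonal projection onto $H^\pm$. When we write $w=u+v$, it is understood
that $u\in H^+$ and $v\in H^-$.

Passing to the limit in (D) gives $(P(\infty)y,y)\ge C_0\|y\|^2$, hence
$(Q(\infty)y,y)\le-C_0\|y\|^2$ on $H^0\oplus H^-$. Since $Q(\infty)$ is compact,
this space is finite dimensional, and it lies in $X$ by (C2) and (D). So the
projections onto $H^0,H^-,H^+$ act boundedly on $X$, and $X^\pm$ is closed in
$X$ and dense in $H^\pm$. By (F3) and (C2), $B_\infty$ is a bijection of
$X^\pm$. By the closed graph theorem it is an isomorphism for $\|\cdot\|_X$.
Denote its inverse by $B_\infty^{-1}$ and put
\[
C_1=\|B_\infty^{-1}\|_{L(X^\pm)},\qquad N(x)=\Pi A(x)-B_\infty x,\qquad
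M(A)=\limsup_{z\in H^0,\ \|z\|\to\infty}\|\Pi A(z)\|_X .
\]
The remaining hypotheses concern the inequality
\begin{equation}\label{e:E}
C_1\|N(z_1+y_1)-N(z_2+y_2)\|_X\le\kappa^{-1}\|z_1+y_1-z_2-y_2\|_X
\end{equation}
for $z_i\in H^0$ with $\|z_i\|\ge R_1$ and $y_i\in X^\pm$ with $\|y_i\|_X<\rho$.
\begin{enumerate}
\item[(E$'$)] There are $R_1>0$, $\kappa>1$ and $\rho$, with either
$\rho=\infty$ or $\rho>\frac{\kappa}{\kappa-1}C_1M(A)$, such that \eqref{e:E}
holds whenever $z_1=z_2$.
\item[(E)] The same holds without the restriction $z_1=z_2$.
\item[(SE)] (E) holds, and with $\rho$ fixed one can make $\kappa$ arbitrarily
large by increasing $R_1$.
\end{enumerate}

\begin{theorem}\label{th:1}
Suppose that $H^0\ne\{0\}$ and that {\rm(E$'$)} holds. Let $R$ be sufficiently
large and $Z=\{z\in H^0:\|z\|>R\}$. There is a unique map $h:Z\to X^\pm$ with
\begin{equation}\label{e:h}
\Pi A(z+h(z))=0 .
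\end{equation}
It is continuous, and $\|h(z)\|_X<\rho$. There is a homeomorphism $\Phi$ of
$Z\oplus H^\pm$ onto itself, of the form $\Phi(z+w)=z+h(z)+\phi_z(w)$ with
$\phi_z(w)\in H^\pm$, such that $\Phi(Z\oplus X^\pm)\subset X$ and
\begin{equation}\label{e:nf}
\cL(\Phi(z+u+v))=\|u\|^2-\|v\|^2+\cL(z+h(z)).
\end{equation}
Moreover:
\begin{enumerate}
\item[\rm(a)] $\phi_z(0)=0$, and $\phi_z(u+v)\in H^-$ if and only if $u=0$.
\item[\rm(b)] $\Phi$ maps $Z\oplus H^-$ homeomorphically onto its image when
both sets carry the topology of $X$.
\end{enumerate}
Writing $x=z+h(z)$ and $\cL^\infty(z)=\cL(x)$, we also have:
\begin{enumerate}
\item[\rm(i)] If $M(A)=0$, then $\|h(z)\|_X\to0$ as $\|z\|\to\infty$.
\item[\rm(ii)] $h:Z\to X^\pm$ is $C^1$, and
$dh(z)=-[\Pi B(x)|_{X^\pm}]^{-1}\Pi B(x)|_{H^0}$.
\item[\rm(iii)] $\cL^\infty$ is $C^2$, and $d\cL^\infty(z)\zeta=(A(x),\zeta)$
for $\zeta\in H^0$.
\item[\rm(iv)] $d\cL^\infty$ and $h:Z\to H^\pm$ are Lipschitz and have strict
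derivative zero at $\infty$.
\item[\rm(v)] For the norm of $X$, the map $h$ is Lipschitz under {\rm(E)},
and has strict derivative zero at $\infty$ under {\rm(SE)}.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{LuII} without the hypothesis
\begin{equation}\label{e:growth}
\cL(x)=\tfrac12(B_\infty x,x)+o(\|x\|^2)\quad\text{as }\|x\|\to\infty,
\end{equation}
and with (ii)--(iv) valid under no additional assumptions. One clause needs
comment. The vanishing of the strict derivative of $h$ is listed there under
(E), but proved under (SE). Under (E) it is true for the norm of $H$, by (iv),
and can fail for the norm of $X$, as Section~\ref{sec:4} shows.

The two companion results, \cite[Theorems~1.3 and~1.8]{LuII}, take the
following form. Let $C_{R,\delta}=\{z+u+v: z\in Z,\ \|u\|<\delta,\ \|v\|<\delta\}$.

\begin{theorem}\label{th:2}
In Theorem~\ref{th:1}, for every $r>0$ there is $\delta>0$ such that $\Phi$ maps
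$C_{R,\delta}$ homeomorphically onto an open subset of $H$ contained in
$C_{R,r+\rho}$.
\end{theorem}

\begin{theorem}\label{th:3}
Suppose that $H^0=\{0\}$ and that, for some $R>0$ and $\lambda\in(0,a)$,
\[
|\cL(w)-\tfrac12(B_\infty w,w)|\le\lambda\|w\|^2\quad(w\in H),\qquad
\|A(w)-B_\infty w\|\le\lambda\|w\|\quad(w\in X)
\]
whenever $\|w\|\ge R$. Put $\alpha=a-\lambda$ and
$\beta=\frac12\|B_\infty\|+\lambda$. There is a homeomorphism $\phi$ of $H$ with
$\cL(\phi(u+v))=\|u\|^2-\|v\|^2$ for $\|u+v\|\ge6R\sqrt\beta$. It has the form
$\phi(u+v)=su+s'v$, where $s,s'\in[\beta^{-1/2},\alpha^{-1/2}]$ depend on $u+v$.
\end{theorem}

The proofs are in Section~\ref{sec:2}. Section~\ref{sec:3} compares the
statements and the method with earlier ones, and Section~\ref{sec:4} contains
the example.

\section{Proofs of main theorems}\label{sec:2}

For $w=u+v\in H^\pm$ and $t\in\R$ put
\[
q(w)=\|u\|^2-\|v\|^2,\qquad Jw=u-v,\qquad T_tw=e^tu+e^{-t}v .
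\]
The flow $T_t$ preserves $X^\pm$, and
\begin{equation}\label{e:flow}
\tfrac{d}{dt}T_tw=JT_tw,\qquad \tfrac{d}{dt}\,q(T_tw)=2\|T_tw\|^2 .
\end{equation}
For the moment let $Z$ be any topological space. Call a continuous function
$F:Z\times H^\pm\to\R$ \emph{admissible}, with constant $\varepsilon>0$, if for
all $z$ and $w$
\[
F(z,0)=0\quad\text{and}\quad
t\mapsto F(z,T_tw)-\varepsilon q(T_tw)\ \text{ is nondecreasing}.
\]
In particular $q$ is admissible, with constant $1$.

\begin{theorem}\label{th:match}
If $F$ is admissible with constant $\varepsilon$, there is a homeomorphism
$(z,w)\mapsto(z,\phi_z(w))$ of $Z\times H^\pm$ such that $\phi_z(w)$ lies on the
orbit $\{T_tw:t\in\R\}$ and
\begin{equation}\label{e:match}
F(z,\phi_z(w))=q(w),\qquad
\varepsilon\,\bigl|\|\phi_z(w)\|^2-\|w\|^2\bigr|\le|q(w)-F(z,w)| .
\end{equation}
\end{theorem}

\begin{proof}
Let $w=u+v\ne0$. The function $q(T_tw)=e^{2t}\|u\|^2-e^{-2t}\|v\|^2$ is strictly
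increasing in $t$, hence so is $F(z,T_tw)$. As $t\to+\infty$, the latter tends to
$+\infty$ if $u\ne0$, because $q(T_tw)$ does. If $u=0$ it tends to $0$, because
$T_tw\to0$. Likewise its limit as $t\to-\infty$ is $-\infty$ if $v\ne0$ and $0$
if $v=0$. Thus $F(z,\cdot)$ maps the orbit of $w$ bijectively onto an interval
\emph{which is the same for all admissible functions}.

So if $G$ is also admissible, there is a unique $\tau=\tau(z,w)$ with
\[
F(z,T_\tau w)=G(z,w).
\]
Put $m_{F,G}(z,w)=(z,T_\tau w)$ and $m_{F,G}(z,0)=(z,0)$. By uniqueness,
$m_{F,G}$ and $m_{G,F}$ are inverse to each other. To see that they are
homeomorphisms, it suffices by symmetry to show that $m_{F,G}$ is continuous.

Let $w_0\ne0$, $\tau_0=\tau(z_0,w_0)$ and $\delta>0$. The inequalities
\[
F(z,T_{\tau_0-\delta}w)<G(z,w)<F(z,T_{\tau_0+\delta}w)
\]
hold at $(z_0,w_0)$, hence nearby, and there they force
$|\tau(z,w)-\tau_0|<\delta$. This gives continuity where $w\neq0$. Next, the
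numbers $(e^{2\tau}-1)\|u\|^2$ and $(1-e^{-2\tau})\|v\|^2$ have the same sign.
Their difference is $\|T_\tau w\|^2-\|w\|^2$ and their sum is
$q(T_\tau w)-q(w)$. Hence
\begin{align*}
\varepsilon\,\bigl|\|T_\tau w\|^2-\|w\|^2\bigr|
&\le\varepsilon\,|q(T_\tau w)-q(w)|\\
&\le|F(z,T_\tau w)-F(z,w)|=|G(z,w)-F(z,w)| .
\end{align*}
The right side tends to $0$ as $(z,w)\to(z_0,0)$, which gives continuity at
$(z_0,0)$. Now take $G=q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}

To apply Theorem~\ref{th:match} we need an estimate for $B(x)$ and the map $h$.

\begin{lemma}\label{lem:B}
There are $c,K>0$ such that, for all $x\in X$ with $\|x\|$ large,
\begin{equation}\label{e:B}
\|B(x)\|_{L(H)}\le K,\qquad (B(x)w,Jw)\ge c\|w\|^2\quad(w\in H^\pm).
\end{equation}
Also $\|B(x)|_{H^0}\|_{L(H^0,H)}\to0$ as $\|x\|\to\infty$.
\end{lemma}

\begin{proof}
By (D), $B(x_k)\to B_\infty$ strongly whenever $\|x_k\|\to\infty$. The uniform
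boundedness principle gives $K$. On the finite dimensional space
$H^0\oplus H^-$ the convergence is in norm. This gives the last assertion, and
also $(B(x)v,v)\le-a\|v\|^2$ on $H^-$ for large $\|x\|$. Since $B(x)$ is
symmetric,
\[
(B(x)w,Jw)=(B(x)u,u)-(B(x)v,v),
\]
so it remains to show that $B(x)$ is uniformly positive on $H^+$.

If it is not, there are $x_k$ with $\|x_k\|\to\infty$ and unit vectors
$u_k\in H^+$ with $\limsup(B(x_k)u_k,u_k)\le0$. Along a subsequence,
$u_k=u+r_k$ with $u\in H^+$ and $r_k\rightharpoonup0$. Then
$\|u\|^2+\|r_k\|^2\to1$, $Q(x_k)r_k\to0$ and $(B(x_k)u,r_k)\to0$. Therefore
\[
(B(x_k)u_k,u_k)=(B_\infty u,u)+(P(x_k)r_k,r_k)+o(1)\ge\min\{2a,C_0\}+o(1),
\]
a contradiction.
\end{proof}

Put $C=\frac{\kappa}{\kappa-1}C_1$. Take $R\ge R_1$ so large that
$\{\|x\|>R\}\subset V$, that \eqref{e:B} holds for $\|x\|>R$, and that
$C\|\Pi A(z)\|_X<\rho$ on $Z=\{z\in H^0:\|z\|>R\}$. Every point of
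$Z\oplus H^\pm$ has norm greater than $R$.

\begin{lemma}\label{lem:h}
There is a continuous map $h:Z\to X^\pm$ satisfying \eqref{e:h},
$\|h(z)\|_X<\rho$, and
\begin{equation}\label{e:err}
\|y-h(z)\|_X\le C\|\Pi A(z+y)\|_X\qquad(y\in X^\pm,\ \|y\|_X<\rho).
\end{equation}
\end{lemma}

\begin{proof}
By (E$'$), the map $S_z(y)=y-B_\infty^{-1}\Pi A(z+y)=-B_\infty^{-1}N(z+y)$ is
$\kappa^{-1}$-Lipschitz on the ball $\|y\|_X<\rho$ of $X^\pm$. Let
$r=C\|\Pi A(z)\|_X<\rho$. Since $\|S_z(0)\|_X\le(1-\kappa^{-1})r$, the map $S_z$
sends the ball $\|y\|_X\le r$ into itself, and has a fixed point $h(z)$ there.
This is \eqref{e:h}. The inequality
$\|y-h(z)\|_X\le\|y-S_z(y)\|_X+\kappa^{-1}\|y-h(z)\|_X$ gives \eqref{e:err}.
Taking $y=h(z_0)$ in \eqref{e:err} shows that $h$ is continuous at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Throughout, $x=z+h(z)$.

\medskip\noindent\textbf{Step 1.} \emph{The normal form.}
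For $w\in X^\pm$ we have $(A(x),Jw)=0$ by \eqref{e:h}, so \eqref{e:B} gives
\begin{equation}\label{e:key}
(A(x+w),Jw)=\int_0^1(B(x+sw)w,Jw)\,ds\ge c\|w\|^2 .
\end{equation}
In particular $\Pi A(x+w)\ne0$ for $w\ne0$, so $h$ is unique. The function
\[
F(z,w)=\cL(x+w)-\cL(x)
\]
is continuous on $Z\times H^\pm$. For $w\in X^\pm$, \eqref{e:flow} and
\eqref{e:key} give
\[
\tfrac{d}{dt}F(z,T_tw)=(A(x+T_tw),JT_tw)\ge c\|T_tw\|^2
=\tfrac c2\,\tfrac{d}{dt}\,q(T_tw).
\]
Thus $F(z,T_tw)-\frac c2q(T_tw)$ is nondecreasing in $t$ for $w\in X^\pm$, and
by density for all $w\in H^\pm$. So $F$ is admissible. Take $\phi_z$ from
Theorem~\ref{th:match}, and let $\Phi$ be the homeomorphism
$z+w\mapsto z+\phi_z(w)$ followed by the shear $z+w\mapsto z+h(z)+w$. Then
$\Phi$ is a homeomorphism of $Z\oplus H^\pm$, and \eqref{e:nf} is the equality
in \eqref{e:match}.

Since $\phi_z(u+v)=e^\tau u+e^{-\tau}v$, we get (a) and
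$\Phi(Z\oplus X^\pm)\subset X$. The first of the two maps restricts to a
homeomorphism of the finite dimensional set $Z\oplus H^-$, on which the
topologies of $H$ and $X$ agree. The shear is a homeomorphism of
$Z\oplus X^\pm$ for the topology of $X$. This proves (b).

\medskip\noindent\textbf{Step 2.} \emph{Proof of {\rm(i)} and {\rm(v)}.}
For (i), take $y=0$ in \eqref{e:err}. Under (E), the identity
$h(z)=-B_\infty^{-1}N(z+h(z))$ and \eqref{e:E} give
\[
\|h(z_1)-h(z_2)\|_X\le(\kappa-1)^{-1}\|z_1-z_2\|_X .
\]
Under (SE) this holds for any given $\kappa$ once $\|z_1\|,\|z_2\|$ are large.
This proves (v).

\medskip\noindent\textbf{Step 3.} \emph{Proof of {\rm(ii)} and {\rm(iii)}.}
Let $\Gamma_z=\Pi B(x)|_{X^\pm}$. The operator $I-B_\infty^{-1}\Gamma_z$ is the
G\^ateaux derivative of $S_z$ at $h(z)$, so its norm on $X^\pm$ is at most
$\kappa^{-1}$. Hence $\Gamma_z$ is invertible on $X^\pm$ and
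$\|\Gamma_z^{-1}\|\le C$. Fix $\zeta\in H^0$ and put
$\eta_z=-\Gamma_z^{-1}\Pi B(x)\zeta$, so that
\begin{equation}\label{e:eta}
\Pi B(x)(\zeta+\eta_z)=0 .
\end{equation}
By \eqref{e:err}, \eqref{e:h} and \eqref{e:eta},
\[
\|h(z)+t\eta_z-h(z+t\zeta)\|_X\le C\|\Pi A(x+t(\zeta+\eta_z))\|_X=o(t).
\]
So $\eta_z$ is the derivative of $h$ in the direction $\zeta$. If $z'\to z$ and
$x'=z'+h(z')$, then (F2) and \eqref{e:eta} give
\[
\|\eta_z-\eta_{z'}\|_X\le C\|\Gamma_{z'}(\eta_z-\eta_{z'})\|_X
=C\|\Pi B(x')(\zeta+\eta_z)\|_X\to0 .
\]
Thus $h$ has continuous partial derivatives, and (ii) follows since
$\dim H^0<\infty$.

The chain rule along $C^1$ curves in $X$ applies to $\cL$ and to $A$, because
their directional derivatives are jointly continuous. As
$(A(x),\eta_z)=0$, it gives
\begin{equation}\label{e:d2}
d\cL^\infty(z)\zeta=(A(x),\zeta),\qquad
d^2\cL^\infty(z)(\zeta,\zeta')=(\zeta+\eta_z,B(x)\zeta')
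\end{equation}
for $\zeta,\zeta'\in H^0$. Both expressions are continuous in $z$, which
proves (iii).

\medskip\noindent\textbf{Step 4.} \emph{Proof of {\rm(iv)}.}
By \eqref{e:B} and \eqref{e:eta}, $c\|\eta_z\|^2\le-(B(x)\zeta,J\eta_z)$, so
$\|\eta_z\|\le c^{-1}\|B(x)\zeta\|$. Let $f$ be either $h:Z\to H^\pm$ or
$d\cL^\infty$. By \eqref{e:d2} and the last assertion of Lemma~\ref{lem:B},
$df(z)\to0$ as $\|z\|\to\infty$. Integration along rays gives $f(z)=o(\|z\|)$.
Now let $\|z_1\|\ge\|z_2\|\to\infty$. If $\|z_1-z_2\|\le\|z_1\|/2$, the mean value
inequality on the segment $[z_1,z_2]$ gives
$\|f(z_1)-f(z_2)\|=o(\|z_1-z_2\|)$. Otherwise the same follows from
$\|f(z_1)\|+\|f(z_2)\|=o(\|z_1\|)$. So $f$ has strict derivative zero at
$\infty$. In particular it is Lipschitz on $Z$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By \eqref{e:h}, \eqref{e:B} and Taylor's formula,
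$|F(z,w)|\le\frac K2\|w\|^2$ for $w\in X^\pm$, hence for $w\in H^\pm$. So
\eqref{e:match} gives $\|\phi_z(w)\|\le\Lambda\|w\|$ with $\Lambda^2=1+(2+K)/c$.
Take $\delta=r/(2\Lambda)$. On $C_{R,\delta}$ we then have
$\|h(z)+\phi_z(w)\|<\rho+r$. The image is open because $\Phi$ is a
homeomorphism of the open set $Z\oplus H^\pm$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:3}}

Choose a $C^1$ function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,2R]$,
$\chi=1$ on $[6R,\infty)$ and $|r\chi'(r)|\le1$. This is possible since
$\log3>1$. Define on $H$
\[
F(w)=\tfrac12(B_\infty w,w)+\chi(\|w\|)\bigl(\cL(w)-\tfrac12(B_\infty w,w)\bigr).
\]
By \eqref{e:gap} and the hypotheses,
$DF(w)(Jw)\ge(2a-\lambda-\lambda)\|w\|^2=2\alpha\|w\|^2$ for $w\in X$. As in
Step~1, $F$ is admissible, with $Z$ a point. So is $w\mapsto F(\sigma w)$, where
$\sigma=(\alpha\beta)^{-1/4}$. Theorem~\ref{th:match} therefore gives a
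homeomorphism $\phi(w)=\sigma T_\tau w=su+s'v$ of $H$ with $F\circ\phi=q$ and
$\alpha\beta(ss')^2=1$. The hypotheses also give
\[
\alpha s^2\|u\|^2-\beta s'^2\|v\|^2\le F(\phi(w))
\le\beta s^2\|u\|^2-\alpha s'^2\|v\|^2 .
\]
Let $w\ne0$. If $\alpha s^2>1$, or equivalently $\beta s'^2<1$, then
$F(\phi(w))>q(w)$. If $\alpha s'^2>1$, or equivalently $\beta s^2<1$, then
$F(\phi(w))<q(w)$. Both are impossible, so
$s,s'\in[\beta^{-1/2},\alpha^{-1/2}]$. Finally, $\|w\|\ge6R\sqrt\beta$ implies
$\|\phi(w)\|\ge6R$, and there $F=\cL$. \qed

\section{Relations to previous splitting lemmas}\label{sec:3}

\subsection{Relations to the statements in \cite{LuII}}

The normal form and the assertions (a), (b), (i) of \cite[Theorem~1.1]{LuII} are
the same as in Theorem~\ref{th:1}; to have \eqref{e:h} on $\|z\|=R$ as well,
increase $R$. Its assertions (ii), (iii) and (v) are contained in our (ii) and
(iii), and its assertion (vi) is contained in our (iv). Its assertion (iv) is
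our (v), in the form proved in \cite[Lemma~2.2]{LuII}. If $A$ has strict
derivative $B_\infty|_X$ at $\infty$, then \eqref{e:E} holds for all $\rho$ and
$\kappa$ once $R_1$ is large, so any $\rho>C_1M(A)$ may be used. The continuous
directional differentiability of $\cL$ on all of $V$, assumed in \cite{LuII},
plays no role here.

Theorems~\ref{th:1} and~\ref{th:2} give \cite[Theorem~1.3]{LuII}.
Theorem~\ref{th:3} gives \cite[Theorem~1.8]{LuII} by restriction, with two
constants corrected. The lower constant $(2a)^{-1/2}$ in part (a) there becomes
$\beta^{-1/2}$, and the upper constant $\alpha^{1/2}$ in part (b) becomes
$\alpha^{-1/2}$. The printed values fail for $\cL=kq$, with $k>2a$ and with
$k=a<1$ respectively.

\subsection{Relations to earlier proofs}

The idea of moving each point along a gradient line of the quadratic part until
the levels agree belongs to the flow proofs of the $C^2$ splitting theorem. See
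\cite[Chapter~I, Theorem~5.1]{Ch}, and \cite{Ku,Ho} for earlier work on the
Morse lemma with low differentiability. The inequality $DF(u+v)(u-v)>0$ is one
of the hypotheses of the lemma of Duc, Hung and Khai \cite{DHK}. Its form
\eqref{e:key}, with the same computation, is \cite[Lemma~2.6(c)]{LuII}.
Lemma~\ref{lem:B} reproves estimates of \cite[Lemmas~2.4, 2.5]{LuII}, whose
method is that of \cite{LuI}, and Lemma~\ref{lem:h} uses the contraction of
\cite[Lemma~2.2]{LuII}.

The simplification is that \eqref{e:key} suffices by itself. It says that $F$
increases along the gradient flow of the model $q/2$. That flow is linear and
complete and preserves $X^\pm$, and monotonicity along it passes from $X^\pm$ to
$H^\pm$ by continuity alone. As a result, Theorem~\ref{th:match} replaces
Lemmas~2.7, 2.8 and 2.10--2.14 of \cite{LuII}, together with the parts of
\cite{DHK} and \cite[Appendix~A]{LuI} on which they rest. There is no maximizer
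whose existence, size and continuity must be established, and no value function
to differentiate. The noncompactness of $Z$ requires no argument. The inverse
map is obtained by exchanging $F$ and $q$, so its continuity needs no separate
proof.

\section{A simple example}\label{sec:4}

We show that (SE) cannot be replaced by (E) in Theorem~\ref{th:1}(v), even for
a smooth functional satisfying \eqref{e:growth}. Let $H=\R\oplus\ell^2$, with
$(e_n)_{n\ge1}$ the standard basis of $\ell^2$, and let $X$ be the subspace on
which $\|(z,y)\|_X^2=z^2+\sum n^2y_n^2$ is finite. Choose a nonzero
$b\in C_c^\infty(0,1)$ with $|b|,|b'|\le\frac14$, and $\chi\in C_c^\infty(\R)$
with $\chi=1$ on $[0,1]$. Put
\[
g(z)=\sum_{n\ge1}b(z-n)\frac{e_n}{n},\qquad
\cL(z,y)=\tfrac12\|y\|^2-\chi(\|y\|^2)\,(g(z),y).
\]
Then $\cL$ is smooth on $H$, and $A=\nabla\cL$ is smooth from $X$ to $X$. Since
$g,g',g''\to0$ in $\ell^2$ as $|z|\to\infty$, the Hessian $B(x)$ tends in norm to
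$B_\infty=0\oplus I$ as $\|x\|\to\infty$. So the standing hypotheses hold outside
a large ball, with $Q(x)=\Pi-I$, and so does \eqref{e:growth}.

For $\|y\|_X<1$ we have $N(z,y)=-g(z)$. Also $C_1=1$ and
$\|g\|_X,\|g'\|_X\le\frac14$. Hence (E) holds with $\kappa=2$ and $\rho=1$, and
$h=g$. But $\|h'(n+t)\|_X=|b'(t)|$ for all $n\ge1$ and $t\in(0,1)$. So $h$ does
not have strict derivative zero at $\infty$ for the norm of $X$.

\begin{thebibliography}{9}

\bibitem{BaLi} T. Bartsch and S.-J. Li, \emph{Critical point theory for
asymptotically quadratic functionals and applications to problems with
resonance}, Nonlinear Anal. \textbf{28} (1997), 419--441.

\bibitem{Ch} K. C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple
Solution Problems}, Birkh\"auser, 1993.

\bibitem{ChenLi} S. W. Chen and S.-J. Li, \emph{Splitting lemma at infinity and
a strongly resonant problem with periodic nonlinearity}, Calc. Var. Partial
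Differential Equations \textbf{27} (2006), 105--123.

\bibitem{DHK} D. M. Duc, T. V. Hung and N. T. Khai, \emph{Morse--Palais lemma
for nonsmooth functionals on normed spaces}, Proc. Amer. Math. Soc.
\textbf{135} (2007), 921--927.

\bibitem{HiLiWa} N. Hirano, S.-J. Li and Z.-Q. Wang, \emph{Morse theory without
(PS) condition at isolated values and strong resonance problems}, Calc. Var.
Partial Differential Equations \textbf{10} (2000), 223--247.

\bibitem{Ho} H. Hofer, \emph{The topological degree at a critical point of
mountain-pass type}, Proc. Sympos. Pure Math. \textbf{45}, Part 1, Amer. Math.
Soc., 1986, 501--509.

\bibitem{Ku} N. H. Kuiper, \emph{$C^1$-equivalence of functions near isolated
critical points}, Symposium on Infinite Dimensional Topology, Ann. of Math.
Studies \textbf{69}, Princeton Univ. Press, 1972, 199--218.

\bibitem{LuI} G. Lu, \emph{The splitting lemmas for nonsmooth functionals on
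Hilbert spaces I}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 2939--2990;
arXiv:1211.2127.

\bibitem{LuII} G. Lu, \emph{The splitting lemmas for nonsmooth functionals on
Hilbert spaces II. The case at infinity}, arXiv:1211.2128. Numbering refers to
the version dated January 25, 2014.

\end{thebibliography}
\end{document}
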